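\documentclass[12pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\J}{\mathbb J}
\newcommand{\VV}{\mathbb V}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\UU}{\mathbf U}
\newcommand{\PP}{\mathbf P}
\newcommand{\p}{\partial}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\title[Determining Yang--Mills--Higgs fields]{A short proof that active local measurements determine Yang--Mills--Higgs fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

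\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Lassas, Oksanen and Paternain that a Yang--Mills--Higgs field on a causal diamond in Minkowski space is determined, up to gauge, by active measurements near the time axis. The proof stays in the temporal gauge and uses geometric optics with linear phases in place of microlocal analysis. One interaction formula gives the whole connection, and the Higgs field is then read from the Yang--Mills equation. The centre of the Lie algebra is allowed to be trivial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and overview}

This paper gives an elementary proof of the main theorem of \cite{CLOP3}. That theorem says that an observer who can create sources and measure fields in a thin tube can determine a Yang--Mills--Higgs field in the surrounding causal diamond. The original argument rests on the two earlier papers \cite{CLOP1,CLOP2}. We use no result from any of the three. Apart from ordinary differential equations and Sobolev embedding, our only input is the textbook existence theorem for semilinear symmetric hyperbolic systems.

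\subsection{The Yang--Mills--Higgs equations}

Points of Minkowski space $\R^{1+3}$ are written $x=(t,x')$, with $t=x^0$ and $x'=(x^1,x^2,x^3)$. The metric has signature $(-,+,+,+)$. We use it to raise and lower indices, and put $\xi\cdot\eta=\xi^\alpha\eta_\alpha$. Greek indices run over $0,1,2,3$ and Latin ones over $1,2,3$. We fix
\begin{itemize}
\item a compact connected matrix Lie group $G$, with an $\Ad$-invariant inner product on its Lie algebra $\g$;
\item a unitary representation $\rho$ of $G$ on a finite dimensional space $\W$, which we regard as a real vector space with the real part of its Hermitian product;
\item a smooth potential $\mathcal V:\R\to\R$, for instance $\mathcal V(s)=s^2/2-s$ as in \cite{CLOP3}.
\end{itemize}
The group acts orthogonally on $\VV=\g\oplus\W$ by $R=\Ad\oplus\rho$, and we abbreviate $R_*(X)v$ to $Xv$. Define a real bilinear map $\J:\VV\times\VV\to\g$ by
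\begin{equation}\label{def_J}
\langle \J(v,w),X\rangle=\langle v,Xw\rangle,\qquad X\in\g.
\end{equation}
It is antisymmetric and $G$-equivariant. On $\W$ it is the form $\J_\rho$ of \cite{CLOP3}, and in general $\J((X,\Psi),(Y,\Upsilon))=[Y,X]+\J(\Psi,\Upsilon)$.

A \emph{field} is a pair $u=(V,\Psi)$ consisting of a $\g$-valued $1$-form and a $\W$-valued function. Let $\nabla_\alpha=\p_\alpha+V_\alpha$ and $F_{\alpha\beta}=\p_\alpha V_\beta-\p_\beta V_\alpha+[V_\alpha,V_\beta]$. The \emph{sources} of $u$ are
\begin{equation}\label{sources}
J_\beta=-\nabla^\alpha F_{\alpha\beta}+\J(\nabla_\beta\Psi,\Psi),
\qquad
\mathcal F=-\nabla^\alpha\nabla_\alpha\Psi+\mathcal V'(|\Psi|^2)\Psi,
\end{equation}
and the Yang--Mills--Higgs equations are $J=0$, $\mathcal F=0$. A $G$-valued function $\UU$ acts on fields by
\[
(V,\Psi)\cdot\UU=(\UU^{-1}d\UU+\UU^{-1}V\UU,\ \rho(\UU^{-1})\Psi),
\]
and this multiplies $(J_\beta,\mathcal F)$ by $R(\UU^{-1})$.

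\subsection{The inverse problem}

Fix $0<\varepsilon_0<1$ and set
\begin{gather*}
\D=\{|t|+|x'|\le1\},\qquad \p^-\D=\{x\in\D:|x'|=t+1\},\\
\mho=\{x\in\D^\circ:|x'|<\varepsilon_0\},
\end{gather*}
where $\D^\circ$ is the interior of $\D$. Regularity on $\D$ is always meant up to the boundary. Let $p=(-1,0)$ and $G^0(\D,p)=\{\UU\in C^\infty(\D;G):\UU(p)=\id\}$. We write $u\sim\tilde u$ on a subset of $\D$ if $\tilde u=u\cdot\UU$ there for some $\UU\in G^0(\D,p)$. The data set of a smooth solution $(A,\Phi)$ of the Yang--Mills--Higgs equations in $\D$ is
\[
\mathcal D_{(A,\Phi)}=\left\{u|_\mho\ \middle|\
\begin{array}{l}
u\in C^3(\D)\text{ solves the equations in }\D\setminus\mho,\\
u\sim(A,\Phi)\text{ near }\p^-\D
\end{array}\right\}.
\]
Solving the equations in $\D\setminus\mho$ means that the sources of $u$ are supported in $\overline\mho$. This is how the phrase is used in \cite{CLOP3}, where $J_0$ persists up to the top of $\mho$, and it is spelled out in \cite[Section 1.2]{CLOP4}.

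The representation $\rho$ is called \emph{fully charged} if no non-zero vector of $\W$ is annihilated by all of $\g$. The centre of $\g$ is denoted by $Z(\g)$.

\begin{theorem}\label{thm_main}
Let $\rho$ be fully charged and let $Z(\g)\cap\Ker\rho_*=\{0\}$. Then any two smooth solutions $(A,\Phi)$ and $(B,\Xi)$ of the Yang--Mills--Higgs equations in $\D$ satisfy
\[
\mathcal D_{(A,\Phi)}=\mathcal D_{(B,\Xi)}\iff(A,\Phi)\sim(B,\Xi)\ \text{in }\D.
\]
\end{theorem}

The implication from right to left holds because $G^0(\D,p)$ is a group. The rest of the paper proves the converse.

\begin{remark}
Theorem \ref{thm_main} is \cite[Theorem 1]{CLOP3} without the hypothesis $Z(\g)\ne\{0\}$. The authors later observed \cite[Section 1.2]{CLOP4} that their argument, as written, requires more than they had assumed, namely some $X\in Z(\g)$ with $\rho_*(X)$ invertible. We do not need this. For example, $SU(2)\times U(1)$ acting block diagonally on $\mathbb C^2\oplus\mathbb C$ has no such $X$, and Theorem \ref{thm_main} applies to it.
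\end{remark}

\subsection{Outline of the proof}

There are four steps.
\begin{itemize}
\item In the temporal gauge we prescribe $(J_1,J_2,J_3,\mathcal F)$ freely and leave $J_0$ out of the system. What remains is symmetric hyperbolic, and the data determine its solutions in $\mho$.
\item We let three oscillating waves produce a fourth. The four frequencies lie in a copy of $\R^{1+2}$, and we polarize the waves in the remaining direction $x^3$. Then $(V_3,\Psi)$ behaves as a single scalar field with values in $\VV$, and the interaction can be computed in a few lines.
\item When two of the three directions approach each other, a term $\J(v_{(1)},v_{(2)})v_{(3)}$ dominates the interaction. Such vectors span the orthogonal complement of the $G$-fixed vectors in $\VV$. This gives the connection.
\item The previous step applies to every perturbed field as well as to the background. The Yang--Mills equation therefore gives the current $\J(\nabla_j\Psi,\Psi)$ of every perturbed field, and one linearization of this current gives $\Phi$.
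\end{itemize}

\subsection{Comparison with existing literature}

The proof in \cite{CLOP3} moves between the temporal gauge and a relative Lorenz gauge, couples the wave equations to an equation for $J_0$, and follows principal symbols of conormal distributions. It treats $\Ad$ by means of the symbol computation and the result on the structure of Lie algebras in \cite{CLOP2}. It treats $\rho$ and $\Phi$ by a second computation, with sources in $Z(\g)$ and a coupled transport system. None of these ingredients appears below. To our knowledge, what is new here is the joint treatment of $\Ad$ and $\rho$ through the dominant term above, and the deduction of the Higgs field from the connection.

Several ideas are borrowed. Multiple linearization for wave equations is due to Kurylev, Lassas and Uhlmann \cite{KLU}. The use of three almost parallel waves, the broken light ray transform and its inversion come from \cite{CLOP1}; Section \ref{sec_inversion} contains a version of that inversion. The temporal gauge and the pointed gauge group were used to process the data set in \cite{CLOP2,CLOP3}. Feizmohammadi and Oksanen \cite{FO} replaced conormal distributions by geometric optics for a scalar cubic equation, and Lassas, Liimatainen, Pohjola and Tyni \cite{LLPT} expanded the iterated interactions of a scalar quadratic equation. Lemma \ref{lem_wkb} is the classical construction of Lax \cite{Lax}; see \cite{Salvi} for multi-phase expansions in an abelian gauge theory.

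The temporal gauge Cauchy problem is classical \cite{EM}, and symmetric hyperbolic formulations are well known, see e.g.\ \cite{LW}. Viewing extra components of a connection as Higgs fields is the usual dimensional reduction \cite{Manton}. Our dominant term is the familiar forward singularity in the scattering of charged scalars by exchange of a gauge boson. Finally, applying a uniqueness result at every member of a family of solutions is in the spirit of Isakov \cite{Isakov}.

\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{sec_direct} solves the direct problem and relates it to the data set.
\item Section \ref{sec_lin} constructs oscillating solutions and computes their interaction.
\item Section \ref{sec_connection} recovers the connection.
\item Section \ref{sec_higgs} recovers the Higgs field and finishes the proof.
\end{itemize}

\section{The perturbed system in the temporal gauge}\label{sec_direct}

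\subsection{The direct problem}

A field is \emph{temporal} if $V_0=0$. We view it as a function $u=(V_1,V_2,V_3,\Psi)$ with values in $\g^3\oplus\W$, and use \eqref{sources} to define
\[
\E(u)=(J_1,J_2,J_3,\mathcal F).
\]

\begin{proposition}\label{prop_direct}
Let $u$ be a smooth temporal field on $\D$, and let $P=\E'(u)$ be the linearization of $\E$ at $u$.
\begin{itemize}
\item[(i)] If $\hat u\in C^2(\D)$ is temporal, $\hat u=u$ near $\p^-\D$ and $\E(\hat u)=\E(u)$, then $\hat u=u$.
\item[(ii)] If $w\in C^\infty(\D)$ vanishes near $\p^-\D$, then $\|w\|_{H^s(\D)}\le C_s\|Pw\|_{H^s(\D)}$ for $s=0,1,\dots$, with $C_s$ independent of $w$.
\item[(iii)] Let $f_{(1)},f_{(2)},f_{(3)}\in C_0^\infty(\mho;\g^3\oplus\W)$. For small $\epsilon\in\R^3$ there is a temporal field $u^\epsilon$ on $\D$, smooth in $(\epsilon,x)$, such that $u^\epsilon=u$ near $\p^-\D$ and
\[
\E(u^\epsilon)=\E(u)+\sum_k\epsilon_kf_{(k)}.
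\]
\end{itemize}
\end{proposition}

\begin{proof}
Put $K(u)=((F_{jk})_{j<k},(\nabla_j\Psi)_j)$. Its linearization is
\[
K'_u(W,\Upsilon)=\bigl((\nabla_jW_k-\nabla_kW_j)_{j<k},\ (\nabla_j\Upsilon+W_j\Psi)_j\bigr),
\]
and in terms of the formal adjoint,
\[
\E(u)=\p_t^2u+(K'_u)^*K(u)+(0,\mathcal V'(|\Psi|^2)\Psi).
\]
So if $\E(u)=f$, then $Y=(u,\dot u,q)=(u,\p_tu,K(u))$ solves
\begin{equation}\label{first_order}
\p_tu=\dot u,\qquad
\p_t\dot u+(K'_u)^*q+(0,\mathcal V'(|\Psi|^2)\Psi)=f,\qquad
\p_tq=K'_u\dot u.
\end{equation}
Conversely, \eqref{first_order} implies $\p_t(q-K(u))=0$. Hence a solution of \eqref{first_order} with $q=K(u)$ near $\p^-\D$ satisfies $\E(u)=f$ in $\D$.

The principal part of $K'_u$ is $K^j\p_j$ with constant matrices $K^j$, and that of its adjoint is $-(K^j)^T\p_j$. Thus \eqref{first_order} has the form
\[
LY+N(Y)=(0,f,0),\qquad L=\p_t+S^j\p_j,
\]
where $N$ is a smooth function and the $S^j$ are constant symmetric matrices. For a unit vector $\omega\in\R^3$ we have $\omega_jK^j(W,\Upsilon)=(\omega\wedge W,\omega\otimes\Upsilon)$, whence $\|\omega_jS^j\|\le1$.

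Let $Z\in C^1(\D)$ vanish near $\p^-\D$, and integrate $e^{-2\gamma t}\langle LZ,Z\rangle$ by parts over $\D$. The term on the upper boundary is non-negative since $\|\omega_jS^j\|\le1$. Therefore
\begin{equation}\label{energy}
\gamma\|e^{-\gamma t}Z\|_{L^2(\D)}\le\|e^{-\gamma t}LZ\|_{L^2(\D)},\qquad\gamma>0.
\end{equation}
In (i), the difference $Z$ of the two solutions of \eqref{first_order} obeys $|LZ|\le C|Z|$, so it vanishes by \eqref{energy} with $\gamma>C$. In (ii), linearizing \eqref{first_order} shows that $Z=(w,\p_tw,K'_uw)$ solves $LZ+N'(Y)Z=(0,Pw,0)$. We apply \eqref{energy} to all derivatives of $Z$ of order at most $s$, add, and absorb the terms coming from $N'(Y)Z$ by taking $\gamma$ large.

For (iii), extend $u$ to a compactly supported smooth temporal field on $\R^{1+3}$ and put $H(x,Z)=N(Y(x)+Z)-N(Y(x))$. We use the following standard theorem \cite[Chapters 2 and 6]{Rauch}. If $H$ is smooth, $H(x,0)=0$, the derivatives of $H$ are bounded when $Z$ is bounded, and $g_k\in C_0^\infty((-1,1)\times\R^3)$, then for small $\epsilon$ the problem
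\[
LZ+H(x,Z)=\sum_k\epsilon_kg_k,\qquad Z|_{t=-1}=0,
\]
has a solution on $[-1,1]\times\R^3$ that is smooth in $(\epsilon,x)$; as $\|\omega_jS^j\|\le1$, it is supported in the causal future of the supports of the $g_k$. Take $g_k=(0,f_{(k)},0)$. Then $Z$ vanishes near $\p^-\D$, and we let $u^\epsilon$ be the first component of $Y+Z$.
\end{proof}

\subsection{Gauge fixing}

Let $\UU(t,x')\in G$ be the parallel transport of $A$ along the polygonal path from $p$ through $(0,0)$ and $(0,x')$ to $(t,x')$. Then $\UU\in G^0(\D,p)$. We replace $(A,\Phi)$ by $(A,\Phi)\cdot\UU$, and treat $(B,\Xi)$ likewise. The data sets do not change, and now
\begin{equation}\label{normalization}
A_0=B_0=0,\qquad x^jA_j(0,x')=x^jB_j(0,x')=0.
\end{equation}
From here on we assume \eqref{normalization} and $\mathcal D_{(A,\Phi)}=\mathcal D_{(B,\Xi)}$. We shall prove that $(A,\Phi)=(B,\Xi)$. The next lemma disposes of all the gauge transformations that we meet.

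\begin{lemma}\label{lem_rigid}
Let $\Omega$ be $\mho$ or $\D^\circ$, let $V,\tilde V$ be temporal connections on $\Omega$, and let $\pi$ be a finite dimensional representation of $G$. Suppose that $h\in C^1(\Omega;\pi(G))$ satisfies
\[
dh=h\,\pi_*(V)-\pi_*(\tilde V)\,h,\qquad h|_{x'=0}=\id.
\]
If every segment $\Omega\cap\{x'=\mathrm{const}\}$ contains a point where $x^jV_j=x^j\tilde V_j$, then $h=\id$.
\end{lemma}

\begin{proof}
The function $h$ is independent of $t$. Evaluating the equation at the given points shows that $x^j\p_jh(x')$ is a commutator, so $x^j\p_j\tr h=0$. Hence $\tr h=\tr\id$ everywhere. Since $h$ is unitary for a suitable inner product, $h=\id$.
\end{proof}

\subsection{From the data set to sources and solutions}

\begin{definition}
Two smooth temporal fields $u=(V,\Psi)$ and $\tilde u=(\tilde V,\tilde\Psi)$ on $\D$ form a \emph{matched pair} if $u=(A,\Phi)$ and $\tilde u=(B,\Xi)$ near $\p^-\D$, and $\E(u)=\E(\tilde u)\in C_0^\infty(\mho)$.
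\end{definition}

The two backgrounds form a matched pair. If $(u,\tilde u)$ is matched, then so is the pair $(u^\epsilon,\tilde u^\epsilon)$ given by Proposition \ref{prop_direct}(iii) with the same $f_{(k)}$. The data sets enter the proof only through the following statement.

\begin{proposition}\label{prop_data}
Every matched pair satisfies $u=\tilde u$ in $\mho$.
\end{proposition}

\begin{proof}
We have $\nabla^\beta\nabla^\alpha F_{\alpha\beta}=\frac12[F^{\beta\alpha},F_{\alpha\beta}]=0$. As $\J$ is equivariant and antisymmetric, \eqref{sources} then gives $\nabla^\beta J_\beta=-\J(\mathcal F,\Psi)$. Thus the source $J_0$ of $u$ satisfies $\p_tJ_0=0$ for $|x'|\ge\varepsilon_0$. It vanishes near $\p^-\D$, hence for all $|x'|\ge\varepsilon_0$. This shows that $u|_\mho\in\mathcal D_{(A,\Phi)}=\mathcal D_{(B,\Xi)}$.

So there are a field $\check u=(\check V,\check\Psi)\in C^3(\D)$, with $\check u=u$ in $\mho$ and sources supported in $\overline\mho$, and $\UU_0\in G^0(\D,p)$ such that $\check u\cdot\UU_0=(B,\Xi)$ near $\p^-\D$. Since $B_0=0$, the map $\UU_0$ solves $\p_t\UU+\check V_0\UU=0$ near $\p^-\D$. Continue it from there to a solution $\UU\in C^3(\D;G)$ of this ordinary differential equation. Then
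\[
\hat u=(\hat V,\hat\Psi)=\check u\cdot\UU
\]
is a temporal $C^2$ field, it equals $(B,\Xi)$ near $\p^-\D$, and its sources are supported in $\overline\mho$. In $\mho$ we have $\hat u=u\cdot\UU$, and hence $d\UU=\UU\hat V-V\UU$. In particular $\p_t\UU=0$ there, and $\UU(p)=\id$ gives $\UU|_{x'=0}=\id$.

Consider first the pair of backgrounds. Then $\hat u$ has no sources in $\mho$ either, so $\hat u=(B,\Xi)$ by Proposition \ref{prop_direct}(i). By \eqref{normalization} and Lemma \ref{lem_rigid}, $\UU=\id$ in $\mho$. Therefore $(A,\Phi)=(B,\Xi)$ in $\mho$.

For a general pair we now know that $\hat V=B=A=V$ in $\mho$ near $\p^-\D$. Lemma \ref{lem_rigid} applies again and gives $\hat u=u$ in $\mho$. Consequently $\E(\hat u)=\E(u)=\E(\tilde u)$ in $\D$, and Proposition \ref{prop_direct}(i) yields $\hat u=\tilde u$.
\end{proof}

\section{Linearization and geometric optics}\label{sec_lin}

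In this section $u=(V,\Psi)$ is any smooth temporal field on $\D$, and $P=\E'(u)$. We complexify all real vector spaces, including $\W$, and extend multilinear maps complex multilinearly. The imaginary unit $\imath$ is unrelated to the original complex structure of $\W$.

Let $\PP_{y\gets x}$ be the parallel transport of $\nabla$ along the segment from $x$ to $y$. It acts on $\g$, on $\W$ and on their direct sums. Suppose that $\xi$ is lightlike and that $b\in C^\infty(\D)$ vanishes near $\p^-\D$. Then $\xi^\alpha\nabla_\alpha v=b$ has a unique smooth solution vanishing near $\p^-\D$, namely
\begin{equation}\label{transport}
v(y)=(I_\xi b)(y)=\int_{r_0}^0\PP_{y\gets y+r\xi}\,b(y+r\xi)\,dr.
\end{equation}
Here $y+r_0\xi\in\p^-\D$ is the past endpoint of $\D\cap(y+\R\xi)$. The vector $\xi$ may point to the future or to the past.

\subsection{Oscillating solutions}

\begin{definition}
A family $w=w_\lambda\in C^\infty(\D)$, $\lambda\ge1$, is a \emph{wave} of frequency $\xi$, order $\mu$ and amplitude $a_0$ if there are $a_0,a_1,\ldots\in C^\infty(\D)$ such that
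\[
e^{-\imath\lambda\xi\cdot x}w_\lambda-\sum_{n<N}\lambda^{\mu-n}a_n=O(\lambda^{\mu-N})\quad\text{in }C^s(\D)\text{ for all }N,s,
\]
and each $w_\lambda$ and each $a_n$ vanishes near $\p^-\D$. We allow $a_0=0$.
\end{definition}

In a product of waves, frequencies and orders add and amplitudes multiply. Applying $\p_\alpha$ raises the order by one and multiplies the amplitude by $\imath\xi_\alpha$.

Linearizing \eqref{sources} gives, modulo terms of order zero in $w=(W,\Upsilon)$,
\begin{equation}\label{P}
Pw\equiv-\nabla^\alpha\nabla_\alpha w+\Bigl(\nabla_j\bigl(\nabla^kW_k+\J(\Upsilon,\Psi)\bigr),\ -(\nabla^kW_k)\Psi\Bigr).
\end{equation}
Write $e^{-\imath\lambda\xi\cdot x}Pe^{\imath\lambda\xi\cdot x}=\lambda^2\sigma(\xi)+\lambda T+P$. Let $\Pi$ be the orthogonal projection of $\g^3\oplus\W$ onto $\{\xi^kW_k=0\}$; its kernel consists of the vectors $(\xi_jX,0)$ with $X\in\g$. Then
\begin{equation}\label{symbol}
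\sigma(\xi)w=(\xi\cdot\xi)w-(\xi_j\xi^kW_k,0)=(\xi\cdot\xi)\Pi w-\xi_0^2(1-\Pi)w.
\end{equation}
Each contribution of the last term of \eqref{P} to $Tw$ either contains $\xi^kW_k$ or has the form $(\xi_jX,0)$. Hence
\begin{equation}\label{PiTPi}
\Pi T\Pi=-2\imath\,\xi^\alpha\nabla_\alpha\Pi.
\end{equation}

\begin{lemma}\label{lem_wkb}
Suppose that each $w_\lambda\in C^\infty(\D)$ vanishes near $\p^-\D$, and that $Pw$ is a wave of frequency $\xi$, order $\mu$ and amplitude $b$, with $\xi_0\ne0$. Then $w$ is a wave of frequency $\xi$. Moreover,
\begin{itemize}
\item[(i)] if $\xi\cdot\xi\ne0$, it has order $\mu-2$ and amplitude $\sigma(\xi)^{-1}b$;
\item[(ii)] if $\xi\cdot\xi=0$, it has order $\mu-1$ and amplitude $\frac\imath2I_\xi\Pi b$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b_0=b,b_1,\dots$ be the coefficients of $Pw$. We first find a formal solution with coefficients $a_n$, terms with negative index being zero. In case (i), $\sigma(\xi)$ is invertible by \eqref{symbol}, and the equations $\sigma(\xi)a_n+Ta_{n-1}+Pa_{n-2}=b_n$ can be solved in turn. In case (ii) the equations are
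\[
-\xi_0^2(1-\Pi)a_n+Ta_{n-1}+Pa_{n-2}=b_{n-1}.
\]
The $(1-\Pi)$-part of the $n$th equation determines $(1-\Pi)a_n$ from the earlier coefficients; in particular $(1-\Pi)a_0=0$. By \eqref{PiTPi}, the $\Pi$-part of the next equation is then solved by
\[
\Pi a_n=\tfrac\imath2I_\xi\Pi\bigl(b_n-T(1-\Pi)a_n-Pa_{n-1}\bigr).
\]
In both cases every $a_n$ is smooth and vanishes near $\p^-\D$.

If $w^N$ is the sum of the first $N$ terms of the formal solution, then $P(w-w^N)=O(\lambda^{\mu+1+s-N})$ in $H^s(\D)$. By Proposition \ref{prop_direct}(ii) the same bound holds for $w-w^N$. Since $N$ and $s$ are arbitrary, Sobolev embedding gives the claim.
\end{proof}

\begin{remark}
The term $\xi_j\J(\Upsilon,\Psi)$ in $T$ corresponds to the coupling from which $\Phi$ is extracted in \cite{CLOP3}. Here $\Pi$ annihilates it, and we reach $\Phi$ by another route.
\end{remark}

\subsection{Threefold linearization}

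Let $u^\epsilon$ be as in Proposition \ref{prop_direct}(iii), so that $u^0=u$ by part (i). Denote its derivatives $\p_{\epsilon_k}$, $\p_{\epsilon_k}\p_{\epsilon_l}$ and $\p_{\epsilon_1}\p_{\epsilon_2}\p_{\epsilon_3}$ at $\epsilon=0$ by $w_{(k)}$, $w_{(kl)}$ and $w_{(123)}$. They are supported in the causal future of the supports of the $f_{(k)}$, and solve
\begin{equation}\label{linearized}
\begin{gathered}
Pw_{(k)}=f_{(k)},\qquad Pw_{(kl)}=-Q(w_{(k)},w_{(l)}),\\
Pw_{(123)}=-\sum_{\mathrm{cyc}}Q(w_{(kl)},w_{(m)})-C(w_{(1)},w_{(2)},w_{(3)}).
\end{gathered}
\end{equation}
Here $Q=\E''(u)$, $C=\E'''(u)$, and the sum is over the cyclic permutations $(k,l,m)$ of $(1,2,3)$. The solutions are multilinear in the sources, so we may allow complex $f_{(k)}$. The sources will depend on $\lambda$, but the derivatives in $\epsilon$ are always taken with $\lambda$ fixed.

The only nonlinear terms of $\E(u)$ that contain a derivative are bilinear in $(u,\p u)$ with constant coefficients. Thus $Q$ has order one, with first order part independent of $u$, and $C$ is a pointwise trilinear map.

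We regroup the unknowns as $u=(V_1,V_2,\phi)$, where $\phi=(V_3,\Psi)\in\VV$, and identify $v\in\VV$ with $(0,0,v)$. Let $\equiv$ now denote equality modulo terms that contain $\p_3$ or contain no derivative. Then $F_{\alpha3}\equiv\p_\alpha V_3$ and $-\nabla^3F_{3j}\equiv[V_3,\p_jV_3]=\J(\p_jV_3,V_3)$. More precisely, $F_{\alpha 3}=\nabla_\alpha V_3-\p_3V_\alpha$, and \eqref{sources} becomes
\begin{align}
J_j&\equiv-\nabla^\alpha F_{\alpha j}+\J(\p_j\phi,\phi),\qquad j=1,2,\label{reduced1}\\
(J_3,\mathcal F)&\equiv-\p^\alpha\p_\alpha\phi-2V^\alpha\p_\alpha\phi-(\p^\alpha V_\alpha)\phi,\label{reduced2}
\end{align}
with $\alpha$ summed over $0,1,2$ only. The first term in \eqref{reduced1} does not involve $\phi$. When $Q$ is applied to waves with frequencies in $\R^{1+2}=\{x^3=0\}$, the omitted terms do not contribute at top order.

\begin{proposition}\label{prop_interaction}
Suppose that $\xi_{(1)},\xi_{(2)},\xi_{(3)}\in\R^{1+2}$ and their sum $\eta$ are lightlike. For $k\ne l$, suppose that $\xi_{(k)}\cdot\xi_{(l)}\ne0$ and that $\xi_{(k)}+\xi_{(l)}$ has non-zero time component. Given $b_{(k)}\in C_0^\infty(\mho;\VV)$, let
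\[
f_{(k)}=-2\imath\lambda e^{\imath\lambda\xi_{(k)}\cdot x}\,b_{(k)},\qquad v_{(k)}=I_{\xi_{(k)}}b_{(k)}.
\]
Then $w_{(123)}$ is a wave of frequency $\eta$ and order $-1$. The $\VV$-component of its amplitude is $\frac\imath2I_\eta M$, where
\begin{equation}\label{M}
M=\sum_{\mathrm{cyc}}\frac{\xi_{(m)}\cdot(\xi_{(k)}-\xi_{(l)})}{\xi_{(k)}\cdot\xi_{(l)}}\,\J(v_{(k)},v_{(l)})v_{(m)}-C_\VV(v_{(1)},v_{(2)},v_{(3)})
\end{equation}
and $C_\VV$ is the $\VV$-component of $C$.
\end{proposition}

\begin{proof}
For a frequency in $\R^{1+2}$, the projection $\Pi$ fixes $\VV$, and so it does not change $\VV$-components. By Lemma \ref{lem_wkb}(ii), $w_{(k)}$ is a wave of order $0$ and amplitude $v_{(k)}$.

Put $\zeta=\xi_{(k)}+\xi_{(l)}$ and $X=\J(v_{(k)},v_{(l)})$. By \eqref{reduced1}--\eqref{reduced2} and the antisymmetry of $\J$, the wave $Q(w_{(k)},w_{(l)})$ has order $1$, and its amplitude has components $\imath(\xi_{(k)}-\xi_{(l)})_jX$ for $j=1,2$ and no $\VV$-component. Add a multiple of $\zeta$ to $\xi_{(k)}-\xi_{(l)}$ to obtain a vector $\theta$ with $\theta_0=0$. Since $\zeta\cdot(\xi_{(k)}-\xi_{(l)})=0$,
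\[
(\zeta\cdot\zeta)\theta-(\zeta\cdot\theta)\zeta=(\zeta\cdot\zeta)(\xi_{(k)}-\xi_{(l)}).
\]
By \eqref{symbol} and Lemma \ref{lem_wkb}(i), $w_{(kl)}$ is therefore a wave of order $-1$ whose amplitude has components $-\imath\theta_jX/(\zeta\cdot\zeta)$ for $j=1,2$ and no $\VV$-component.

Hence $-Q(w_{(kl)},w_{(m)})$ has order $0$, and by \eqref{reduced2} the $\VV$-component of its amplitude is
\[
\frac{(2\xi_{(m)}+\zeta)\cdot\theta}{\zeta\cdot\zeta}\,Xv_{(m)}.
\]
As $(2\xi_{(m)}+\zeta)\cdot\zeta=\eta\cdot\eta-\xi_{(m)}\cdot\xi_{(m)}=0$, the numerator equals $2\xi_{(m)}\cdot(\xi_{(k)}-\xi_{(l)})$. The denominator is $2\xi_{(k)}\cdot\xi_{(l)}$. It remains to apply Lemma \ref{lem_wkb}(ii) to the last equation in \eqref{linearized}.
\end{proof}

\section{Recovery of the connection}\label{sec_connection}

Let $(u,\tilde u)$ be any matched pair, and mark the objects associated with $\tilde u$ by a tilde. We compare the two parallel transports on $\VV$ by means of
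\[
h(y,x)=\tilde\PP_{y\gets x}\PP_{x\gets y}\in R(G),\qquad y\in\D^\circ,\ x\in\mho.
\]
The set $\mho$ is convex, and $V=\tilde V$ there by Proposition \ref{prop_data}. So $h(y,x)=\id$ if $y\in\mho$, and $h(y,x)$ does not change when $x$ moves in $\mho$ along a line through $y$.

\subsection{The broken light ray transform}

The next proposition says that $V$ and $\tilde V$ have the same broken light ray transform in the representation $R$.

\begin{proposition}\label{prop_broken}
Let $x,z\in\mho$ and $y\in\D^\circ$, with $y-x$ and $z-y$ lightlike and future pointing. Then $h(y,x)=h(y,z)$.
\end{proposition}

\begin{proof}
We may assume that $y\notin\mho$. By convexity of $\mho$, the vectors $\xi=y-x$ and $z-y$ are then not parallel. Let $\eta$ be the positive multiple of $z-y$ with $\xi\cdot\eta=-1/2$. After a spatial rotation, $\xi,\eta\in\R^{1+2}$.

\emph{Step 1: the frequencies.} Let $\nu\in\R^{1+2}$ be a unit vector orthogonal to $\xi$ and $\eta$. Then $n(\tau)=\xi+\tau\nu+\tau^2\eta$ is lightlike for every $\tau\in\R$. For small $\delta>0$ put
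\[
(\tau_1,\tau_2,\tau_3)=(\delta^2,-\delta^2,\delta),\qquad
c_k=\prod_{l\ne k}(\tau_k-\tau_l)^{-1},\qquad
\xi_{(k)}=c_kn(\tau_k).
\]
By Lagrange interpolation, $\sum_k\xi_{(k)}$ is the leading coefficient $\eta$ of $n$. Hence
\[
2\xi_{(k)}\cdot\xi_{(l)}=(\eta-\xi_{(m)})\cdot(\eta-\xi_{(m)})=c_m\ne0.
\]
Since $|c_m|\to\infty$ as $\delta\to0$, the time component of $\xi_{(k)}+\xi_{(l)}=\eta-\xi_{(m)}$ is non-zero for small $\delta$. Thus Proposition \ref{prop_interaction} applies. The coefficient of $\J(v_{(k)},v_{(l)})v_{(m)}$ in \eqref{M} is $(c_l-c_k)/c_m=(2\tau_m-\tau_k-\tau_l)/(\tau_k-\tau_l)$. For $m=1,2,3$ its values are
\begin{equation}\label{coefficients}
\frac{1-3\delta}{1+\delta},\qquad-\frac{1+3\delta}{1-\delta},\qquad\frac1\delta.
\end{equation}

\emph{Step 2: the sources.} Fix $e_1,e_2,e_3\in\VV$. The points $x_{(k)}=y-n(\tau_k)$ tend to $x$ as $\delta\to0$, so they lie in $\mho$ for small $\delta$. By \eqref{transport} we can choose $b_{(k)}\in C_0^\infty(\mho;\VV)$ with $v_{(k)}(y)=e_k$: on the line through $x_{(k)}$ and $y$, let $b_{(k)}$ be the parallel transport of $e_k$ times a suitably normalized bump function at $x_{(k)}$. We use the same $b_{(k)}$ for $\tilde u$. Since $h(y,\cdot)$ is constant on the part of this line in $\mho$, \eqref{transport} gives
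\begin{equation}\label{incoming}
v_{(k)}(y)=e_k,\qquad\tilde v_{(k)}(y)=h(y,x_{(k)})e_k.
\end{equation}

\emph{Step 3: the measurement.} Proposition \ref{prop_data}, applied to $(u^\epsilon,\tilde u^\epsilon)$, shows that $w_{(123)}(z)=\tilde w_{(123)}(z)$ for every $\lambda$. By Proposition \ref{prop_interaction},
\begin{equation}\label{measured}
\int\Bigl(\PP_{z\gets y+r\eta}M(y+r\eta)-\tilde\PP_{z\gets y+r\eta}\tilde M(y+r\eta)\Bigr)\,dr=0.
\end{equation}
The integral is over the segment from $\p^-\D$ to $z$, which has $r=0$ in its interior.

Now multiply $b_{(1)}$ by $\chi(\xi_{(1)}\cdot(\,\cdot-y))$, where $\chi\in C^\infty(\R)$. This factor is constant in the direction $\xi_{(1)}$, because $\xi_{(1)}$ is lightlike. So $v_{(1)}$, $\tilde v_{(1)}$, $M$ and $\tilde M$ are multiplied by the same factor, and \eqref{measured} remains true with the weight $\chi(r\,\xi_{(1)}\cdot\eta)$ inserted. As $\chi$ is arbitrary and $\xi_{(1)}\cdot\eta=-c_1/2\ne0$, the integrand of \eqref{measured} vanishes at $r=0$. That is,
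\begin{equation}\label{pointwise}
\tilde M(y)=h(y,z)M(y).
\end{equation}

\emph{Step 4: the limit.} Multiply \eqref{pointwise} by $\delta$ and let $\delta\to0$. The vectors \eqref{incoming} converge, and $C_\VV$ and $\tilde C_\VV$ do not depend on $\delta$. By \eqref{coefficients}, only the term $m=3$ of \eqref{M} survives on each side. The equivariance of $\J$ then gives
\[
h(y,x)\bigl(\J(e_1,e_2)e_3\bigr)=h(y,z)\bigl(\J(e_1,e_2)e_3\bigr).
\]
So $h(y,x)$ and $h(y,z)$ agree on the span $\VV_1$ of all the vectors $\J(e_1,e_2)e_3$. If $e\in\VV$ is orthogonal to $\VV_1$, then \eqref{def_J} gives
\[
0=\langle e,\J(e,e')e'\rangle=|\J(e,e')|^2\qquad\text{for all }e'\in\VV.
\]
Hence $Xe=0$ for all $X\in\g$. As $G$ is connected, $R(G)$ fixes $e$. Thus $h(y,x)$ and $h(y,z)$ agree on $\VV_1^\perp$ as well.
\end{proof}

\subsection{Inversion of the transform}\label{sec_inversion}

\begin{proposition}\label{prop_connection}
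Every matched pair satisfies $V=\tilde V$ in $\D$. In particular, $A=B$.
\end{proposition}

\begin{proof}
Every $y=(t,y')\in\D^\circ$ admits points $x,z$ as in Proposition \ref{prop_broken}. If $y'\ne0$ we may take $(t\mp|y'|,0)$, and if $y'=0$ we take points close to $y$. Fixing $z$ and varying $x$, we see that
\[
h(y):=h(y,y-\xi)
\]
is the same for all future pointing lightlike $\xi$ with $y-\xi\in\mho$. One such $\xi$ serves for all points near $y$, so $h$ is smooth in $\D^\circ$. Also $h=\id$ in $\mho$.

Differentiating $h(y+r\xi)=\tilde\PP_{y+r\xi\gets y-\xi}(\PP_{y+r\xi\gets y-\xi})^{-1}$ at $r=0$ shows that the two sides of
\begin{equation}\label{dh}
dh=h\,R_*(V)-R_*(\tilde V)\,h
\end{equation}
agree at $y$ on the vector $\xi$. The admissible $\xi$ form a non-empty open subset of the light cone, so they span $\R^{1+3}$. This proves \eqref{dh}.

The kernel of $R_*$ is $Z(\g)\cap\Ker\rho_*=\{0\}$. By \eqref{dh} and continuity, it is therefore enough to show that $h=\id$. For the pair of backgrounds this follows from \eqref{normalization} and Lemma \ref{lem_rigid}, and so $A=B$. For a general pair we then have $V=\tilde V$ near $\p^-\D$, and Lemma \ref{lem_rigid} applies once more.
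\end{proof}

\section{Recovery of the Higgs field}\label{sec_higgs}

The two fields of a matched pair have the same $J_j$ by definition, and the same connection by Proposition \ref{prop_connection}. The first formula in \eqref{sources} therefore gives
\begin{equation}\label{currents}
\J(\nabla_j\Psi,\Psi)=\J(\nabla_j\tilde\Psi,\tilde\Psi)\quad\text{in }\D,\qquad j=1,2,3.
\end{equation}

Let $y\in\D^\circ$ and $e\in\W$, and choose a lightlike $\xi$ with $y-\xi\in\mho$. Since $A=B$, the two backgrounds have the same operator $I_\xi$. As in Step 2 above, choose $b\in C_0^\infty(\mho;\W)$ with $(I_\xi b)(y)=e$. Let $w=(W,\Upsilon)$ and $\tilde w=(\tilde W,\tilde\Upsilon)$ be the first linearizations at $(A,\Phi)$ and $(B,\Xi)$ for the source $-2\imath\lambda e^{\imath\lambda\xi\cdot x}(0,b)$. By Lemma \ref{lem_wkb}(ii), both are waves of frequency $\xi$, order $0$ and amplitude $(0,I_\xi b)$.

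We differentiate \eqref{currents} at $\epsilon=0$ along the matched pairs obtained by perturbing the backgrounds. The resulting identity is linear in the source, so it holds for our complex source too. Its terms without a derivative of $w$ or $\tilde w$ are bounded in $\lambda$, and hence
\[
\J(\p_j\Upsilon,\Phi)-\J(\p_j\tilde\Upsilon,\Xi)=O(1),\qquad\lambda\to\infty.
\]
At the point $y$, the term of order $\lambda$ gives $\xi_j\J(e,\Phi(y)-\Xi(y))=0$. Some $\xi_j$ is non-zero and $e\in\W$ is arbitrary, so \eqref{def_J} shows that $\g$ annihilates $\Phi(y)-\Xi(y)$. As $\rho$ is fully charged, $\Phi(y)=\Xi(y)$.

By continuity, $(A,\Phi)=(B,\Xi)$ in $\D$. The normalization \eqref{normalization} was reached by elements of $G^0(\D,p)$, so the original fields satisfy $(A,\Phi)\sim(B,\Xi)$ in $\D$. Theorem \ref{thm_main} is proved. \qed

\end{document}
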